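\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\title{Multisoliton solutions and their asymptotic stability for nonintegrable
coupled higher-order nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $n$-component coupled higher-order nonlinear Schr\"odinger (CHNLS)
equations without imposing integrability. For solitons that move faster than
all linear waves, we construct $N$-soliton solutions with arbitrary distinct
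amplitudes and arbitrary polarizations. We prove that well-separated trains are
orbitally stable in the energy space, and asymptotically stable when the
solitons have no internal modes. Internal modes are analysed by a Darboux
transformation and a singularity argument. For every choice of positive
higher-order coefficients they are absent outside a discrete set of amplitudes.
For the ratios $1:6:s$ with $s>-2$, $s\ne0$, they are absent at all amplitudes.
\end{abstract}

\head{I. INTRODUCTION}

An optical soliton is useful as a carrier of information only if it survives
errors in the launched pulse. In the picosecond range the pulse obeys the
nonlinear Schr\"odinger (NLS) equation [1] or Manakov's coupled version of it
[2], both of which are integrable. Shorter pulses also feel third-order
dispersion and nonlinear dispersion [3]. For a field $u=(u_1,\dots,u_n)$ with
$|u|^2=\sum|u_j|^2$, these effects lead to the coupled higher-order NLS (CHNLS)
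equations
\begin{equation}\label{chnls}
iu_t+u_{zz}+2|u|^2u-i\lambda\left[\beta_1u_{zzz}+\beta_2|u|^2u_z
+\beta_3(|u|^2)_zu\right]=0,
\end{equation}
with real coefficients. For $n=1$ the known integrable cases with third-order
dispersion and bright solitons are those of Hirota [4],
$\beta_1:\beta_2:\beta_3=1:6:0$, and of Sasa and Satsuma [5], $1:6:3$.

Vinoj and Kuriakose [6] treated $n=2$ at the ratio $1:6:3$. They gave a
Painlev\'e analysis, a Lax pair, and one- and two-soliton solutions, and
concluded that the system supports soliton propagation. For the integrable
cases one now has a Painlev\'e classification [7], much larger families of exact
solutions [8,9] and long-time asymptotics [10]. Ling and Su [11] proved orbital
stability of the multisolitons of a system equivalent to the one-component
Sasa--Satsuma equation, in a Sobolev space whose order grows with the number of
solitons.

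The coefficients of a fibre need not have an integrable ratio. Sech-shaped
solitons persist for general coefficients [12], but they are embedded in the
spectrum of the linear waves. For $n=1$, Yang [13] found them to be stable near
the Hirota case, by perturbation theory and simulation, and suggested that they
remain stable in the physical case $\beta_2=\beta_3$. Pelinovsky and Yang [14]
explained the stability by a resonance pole, which they approximated
analytically and numerically. We know of no proof of asymptotic stability for
nonintegrable coefficients, even for one soliton and one component.

Here we assume only that
\begin{equation}\label{coef}
\lambda\beta_3\ne0,\qquad \beta_1(\beta_2+2\beta_3)>0,
\end{equation}
and consider solitons that are faster than all linear waves. For all $n$ and $N$
we prove that ordered, well-separated trains of $N$ such solitons are stable in
$H^1$ (Theorem 2), and that $N$-soliton solutions exist (Theorem 3). The main
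result is that the trains are asymptotically stable in $H^1$ (Theorem 4) when
the solitons have no internal modes. Theorem 1 verifies this condition. In
particular, asymptotic stability holds
\begin{itemize}
\item for all amplitudes, if $\beta_1:\beta_2:\beta_3=1:6:s$ with $s>-2$,
$s\neq0$;
\item for all fast solitons outside a bounded discrete set of amplitudes, if
$\beta_1,\beta_2,\beta_3>0$;
\item above an explicit amplitude, if $\beta_2=\beta_3$.
\end{itemize}

Several tools are borrowed. Exponentially weighted spaces were used for
Korteweg--de Vries solitons by Pego and Weinstein [15], and for the scalar case
of (\ref{chnls}) in [14]. Section IV adapts the energy methods of Martel, Merle
and Tsai [16] and Martel [17]. The factorization of the linearized NLS operators
comes from [18]; see also [19]. Section V combines a virial estimate with a
resolvent estimate, an idea used for other equations by Cuccagna, Maeda and
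their collaborators [20].

The paper is arranged as follows. Section II gives a normal form and its
conservation laws. Internal modes are analysed in Sec.~III. Multisoliton
solutions and their orbital stability are treated in Sec.~IV, and asymptotic
stability in Sec.~V. Section VI concludes.

\head{II. NORMAL FORM AND CONSERVATION LAWS}

After reflecting $z$ if necessary, we have $\lambda_1=-\lambda\beta_1>0$. Put
\[
b=\frac{6\beta_3}{\beta_2+2\beta_3},\quad a=6-2b,\quad
\nu=\frac{6\beta_1-\beta_2}{2\beta_3\lambda_1},\quad
\omega=\frac{1}{3\lambda_1}-\frac\nu3,
\]
\[
u=\Big(\frac{6\beta_1}{\beta_2+2\beta_3}\Big)^{1/2}
e^{i\omega z+i(\lambda_1\omega^3-\omega^2)t}\,
v\big(z-(2\omega-3\lambda_1\omega^2)t,\ \lambda_1t\big).
\]
Calling the arguments of $v$ simply $x$ and $t$, we obtain
\begin{equation}\label{nf}
\begin{gathered}
v_t+v_{xxx}-i\nu v_{xx}+G(v)=0,\\
G(v)=a|v|^2v_x+b(|v|^2)_xv-2i\nu|v|^2v .
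\end{gathered}
\end{equation}
From now on $b$ and $\nu$ are arbitrary real numbers. The system of [6] is
$b=3/2$, $\nu=0$. Equation (\ref{nf}) has the solitons
\[
Q_k(x-k^2t-x_0)\,e^{i\nu k^2t}p,\qquad Q_k(x)=k\sech kx,
\]
with amplitude $k>0$ and unit polarization vector $p\in\mathbb C^n$. A linear
wave of wavenumber $\xi$ has group velocity $2\nu\xi-3\xi^2\le\nu^2/3$. We call
the soliton {\it fast} if $k^2>\nu^2/3$. When $\beta_2=6\beta_1$, every soliton
is fast.

We regard $\mathbb C^n$ as $\mathbb R^{2n}$, with $v\cdot w=\Re(v^\dagger w)$
and $\langle v,w\rangle=\int v\cdot w\,dx$. Suppose that
$w_t+w_{xxx}-i\nu w_{xx}+G(w)=-F$, and let $\rho=|w|^2$. Differentiation, using
$a+2b=6$, gives
\begin{align}
\rho_t&=-\rho_{xxx}+\big[3|w_x|^2+2\nu w\cdot iw_x-3\rho^2\big]_x-2w\cdot F,
\label{mass}\\
(|w_x|^2-\rho^2)_t&=-(|w_x|^2)_{xxx}
+\big[3|w_{xx}|^2+2\nu w_x\cdot iw_{xx}+\Gamma\big]_x\notag\\
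&\qquad-2w_x\cdot F_x+4\rho\,w\cdot F,\label{energy}
\end{align}
where
\[
\Gamma=2\rho\rho_{xx}-(1+b/2)\rho_x^2-(a+6)\rho|w_x|^2
-4\nu\rho\,w\cdot iw_x+4\rho^3 .
\]
Thus (\ref{nf}) conserves the mass $\int|v|^2$ and the energy
$E=\int(|v_x|^2-|v|^4)$. For $n=1$ this is known [21].

We recall why the Cauchy problem is well posed for any $n$. The Airy group
$e^{-t\p_x^3}$ maps $L^2$ into the space with norm
\[
[w]=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^6_tL^\infty_x}+\|w_x\|_{L^\infty_xL^2_t},
\]
and maps $H^{1/4}$ into $L^4_xL^\infty_t$ [22]. Put
$\|w\|_*=[w]+[w_x]+\|w\|_{L^4_xL^\infty_t}$. On a time interval of length
$t_0\le1$, H\"older's inequality gives
\[
\|w_1w_2\p_xw_3\|_{L^1_tL^2_x}+\|w_1w_2w_3\|_{L^1_tL^2_x}
\le Ct_0^{1/2}[w_j]\prod_{l\ne j}\|w_l\|_*,\quad j=1,2,3.
\]
A Galilean change of variables removes the term $v_{xx}$ from (\ref{nf}).
Duhamel's formula is then a contraction in $\|\cdot\|_*$, and it preserves higher
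regularity. By the conservation laws, $H^1$ solutions are global and bounded in
$H^1$. On bounded time intervals they depend continuously on the data in
$\|\cdot\|_*$, and the flow is $L^2$-Lipschitz on bounded subsets of $H^1$. Since
$\|\cdot\|_*$ controls the local space-time $L^2$ norm of $v_{xx}$, the integrated
forms of (\ref{mass}) and (\ref{energy}) used below extend from smooth solutions
to $H^1$ solutions.

\head{III. INTERNAL MODE ANALYSIS OF CHNLS EQUATIONS}

By unitary invariance we may take $p=e_1$. In the frame of the soliton, the
linearized equation is $q_t=\cL q$, where
\[
\cL=-\p^3+i\nu\p^2+k^2\p-i\nu k^2-G'(Q_ke_1).
\]
The tangent space $\cN$ of the soliton family is spanned by $Q_k'e_1$,
$\p_kQ_ke_1$ and the functions $Q_k\pi$ with $\pi\cdot e_1=0$. It is invariant
under $\cL$, and $\cL$ is nilpotent on it. In this section all spaces and
operators are complexified. The original multiplication by $i$ then becomes a
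constant skew matrix with eigenvalues $\pm i$.

For a fast soliton and $0<\alpha<(k^2-\nu^2/3)^{1/2}$, let
$X^s=\{q:e^{\alpha x}q\in H^s\}$. Consider the problem
\begin{equation}\label{mode}
(\mu-\cL)q\in\cN,\qquad q\in X^0\setminus\cN .
\end{equation}
An {\it internal mode} is a solution with $\Re\mu=0$. We shall see that this
notion does not depend on $\alpha$.

\begin{theorem}
The set $\cE$ defined by the determinants in {\rm(\ref{Eset})} is contained in
$(-\infty,-6]\cup\{0\}$, has finitely many points in each bounded interval, and
contains $2-2j^2$ for $j=1,2,\dots$. For every $n$ the following hold.

{\rm(i)} If $\nu=0$, a soliton has an internal mode if and only if $b\in\cE$.

{\rm(ii)} If $b\notin\cE$, the amplitudes of the fast solitons that have an
internal mode form a bounded set, which can accumulate only at $|\nu|/\sqrt3$.

{\rm(iii)} If $b>1$ and $\nu^2<k^2\min(1,2b-2)$, there is no internal mode.
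\end{theorem}

By scaling we take $k=1$ and replace $\nu$ by $\tau=\nu/k$, so that $\tau^2<3$.
We write $Q=\sech x$ and $T=\tanh x$.

\head{A. The resolvent}

Write $\cL=\cL^0+V$, where $\cL^0$ has constant coefficients and $V$ is of first
order with coefficients $O(e^{-2|x|})$. On $e^{sx}$ with $s=i\xi-\alpha$, the
symbol of $\cL^0$ has the eigenvalues $(1-s^2)(s\mp i\tau)$. Their real parts are
\begin{equation}\label{symb}
-\alpha(1-\alpha^2+3\xi^2\mp2\tau\xi)\le-2c(1+\xi^2),\qquad c>0 .
\end{equation}
For $\Re\mu\ge-c$, the distance from $\mu$ to these eigenvalues is at least
$c(1+\xi^2)$, and also at least $|\mu|-C(1+|\xi|)^3$. Hence $(\mu-\cL^0)^{-1}$ is
uniformly bounded from $X^{-1}$ to $X^1$, and its norm from $X^0$ to $X^1$ tends
to zero as $|\mu|\to\infty$. Moreover $(\mu-\cL^0)^{-1}V$ is compact on $X^1$.

By the analytic Fredholm theorem, the spectrum of $\cL$ in $\Re\mu>-c$ is a
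bounded set of isolated eigenvalues of finite multiplicity. For large $|\mu|$ in
this half-plane, $(\mu-\cL)^{-1}$ is uniformly bounded from $X^{-1}$ to $X^1$.
These bounds are locally uniform in $\tau$.

If $\Re\mu\ge0$, a solution of (\ref{mode}) satisfies
$q=(\mu-\cL^0)^{-1}(Vq+\zeta)$ with $\zeta\in\cN$, so it belongs to every $X^s$.
By (\ref{symb}) and a contour shift, the convolution kernel of
$(\mu-\cL^0)^{-1}$ is the same for all admissible $\alpha$, and also for
$\alpha=0$ if $\Re\mu>0$. Since $Vq+\zeta$ belongs to all the corresponding
spaces, so does $q$.

The map $\Pi q=(\int Qq\,dx,\ \langle q,Q'e_1\rangle)$ is injective on $\cN$. The
following estimate will be used in Sec.~V.

\begin{lemma}
If there is no internal mode, then for all $\mu\in i\mathbb R$, $q\in X^1$ and
$\zeta\in\cN$,
\[
\|q\|_{X^1}\le C\big(\|(\mu-\cL)q-\zeta\|_{X^{-1}}+|\Pi q|\big).
\]
\end{lemma}

{\it Proof.} Otherwise there are $\mu_j,q_j,\zeta_j$ with $\|q_j\|_{X^1}=1$ for
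which the expression in parentheses tends to zero. Suppose that $\mu_j$ has a
bounded subsequence. Along it $\zeta_j$ is bounded, because it is bounded in
$X^{-2}$. By compactness of $(\mu-\cL^0)^{-1}V$, a subsequence of $q_j$ converges
in $X^1$. The limit is nonzero and is annihilated by $\Pi$, so it is an internal
mode. This is a contradiction.

If $|\mu_j|\to\infty$, write $\zeta_j=(\mu_j-\cL)\tilde\zeta_j$ with
$\tilde\zeta_j\in\cN$. Then $q_j-\tilde\zeta_j\to0$ in $X^1$. Applying $\Pi$ gives
$\tilde\zeta_j\to0$, so $q_j\to0$, again a contradiction. $\Box$

\head{B. Darboux transformation}

Define
\[
L_0=1-\p^2,\qquad L_-=L_0-2Q^2,\qquad L_+=L_0-6Q^2,
\]
\[
M_b=-\p^3+\p-aQ^2\p-b(Q^2)',\qquad H_\kappa=-\p^3+\p+\kappa\,Q\p Q,
\]
where $Q\p Q$ means $Y\mapsto Q(QY)'$. If $q=(f+ig,h)$, where $h$ collects the
last $n-1$ components, then $\cL$ acts by
\[
(f,g,h)\mapsto(\p L_+f+\tau L_-g,\ \ M_bg-\tau L_+f,\ \ M_bh-i\tau L_-h).
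\]
Let $B=\p+T$ and $B^*=-\p+T$. The kernel of $B$ is spanned by $Q$, and $B^*$ is
injective on $X^0$. Direct calculation gives
\[
B^*B=L_-,\qquad BB^*=L_0,\qquad BL_+B^*=B^*L_0B,
\]
as in [18], and also
\[
M_b=\big(\p B^*+(2b-4)Q^2\big)B,\qquad B\p B^*=H_1,\qquad BQ^2=Q\p Q .
\]
Therefore
\begin{equation}\label{inter}
BM_b=H_\kappa B,\qquad\kappa=2b-3 .
\end{equation}
The operator $H_\kappa$ is formally skew-adjoint for every $b$. Since $M_0=L_+\p$
and $M_{3/2}=H_{-3}$, two consequences of (\ref{inter}) are
\[
\p L_+B^*=B^*H_{-3},\qquad BH_{-3}=H_0B .
\]

Let $q$ solve (\ref{mode}) with $\Re\mu\ge0$. Subtracting a multiple of
$(xQ)'e_1\in\cN$, we arrange that $\int Qf=0$. Then $f=B^*f_1$, where
\[
f_1=Q^{-1}\int_x^\infty Qf=-Q^{-1}\int_{-\infty}^xQf .
\]
These formulas show that $f_1$ belongs to every $X^s$, because $\alpha<1$. The
$f$-component of $(\mu-\cL)q$ is orthogonal to $Q$, so it is a multiple of
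$B^*Q=-2Q'$. Consequently $(\mu-H_{-3})f_1-\tau Bg$ is a multiple of $Q$.

Put $W=Bf_1$ and $Y=Bg$. Let $w$ be any scalar component of $Bh$ in a basis that
diagonalizes the matrix $i$. The identities above give
\begin{equation}\label{red}
\begin{gathered}
\mu W=H_0W+\tau BY,\qquad \mu Y=H_\kappa Y-\tau B^*L_0W,\\
\mu w=(H_\kappa\mp i\tau L_0)w .
\end{gathered}
\end{equation}
Since $q\notin\cN$, these functions do not all vanish.

Let $\|\cdot\|$ denote the $X^0$ norm, and put $\mathcal W^2=\|W\|^2+\|W'\|^2$.
Integration by parts in (\ref{red}) yields
\begin{align}
\Re\mu\,(\|Y\|^2+\mathcal W^2)
=-\alpha\Big\{&3\|Y'\|^2+3\|W'\|^2+3\|W''\|^2+\kappa\|QY\|^2\notag\\
&+(1-4\alpha^2)(\|Y\|^2+\mathcal W^2)\notag\\
&+2\tau\Re\!\int\! e^{2\alpha x}
\big[2\bar Y'W'+\bar Y(W+(T+2\alpha)W')\big]\Big\},\label{vir1}\\
\Re\mu\,\|w\|^2=-\alpha\Big\{&3\|w'\|^2+(1-4\alpha^2)\|w\|^2+\kappa\|Qw\|^2
\notag\\
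&\mp2\tau\Im\!\int\! e^{2\alpha x}\bar ww'\Big\}.\label{vir2}
\end{align}
If $\Re\mu>0$ we may take $\alpha=0$, and then $W$, $Y$ and $w$ vanish. Hence
{\it problem {\rm(\ref{mode})} has no solution with $\Re\mu>0$.}

We can now prove (iii). Put $\theta=\min(1,2b-2)$, so that $1+\kappa Q^2\ge\theta$
and $\tau^2<\theta\le1$. Integrating the cross term by parts gives
$\|W+TW'\|^2\le(1+2\alpha)\mathcal W^2$. The expression in braces in
(\ref{vir1}) is therefore at least
\begin{multline*}
\big(3\|Y'\|^2+3\|W'\|^2-4|\tau|\|Y'\|\|W'\|\big)\\
+\big(\theta\|Y\|^2+\mathcal W^2-2|\tau|\|Y\|\mathcal W\big)
-C\alpha(\|Y\|^2+\mathcal W^2).
\end{multline*}
This is positive definite for small $\alpha$. So is the expression in braces in
(\ref{vir2}), since $\tau^2<3\theta$. Thus $\Re\mu=0$ is impossible, which proves
(iii).

\head{C. The case $\nu=0$}

Now (\ref{red}) decouples, and $W=0$ by (\ref{symb}). An internal mode therefore
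gives a nonzero solution of
\begin{equation}\label{ode}
H_\kappa Y=\mu Y,\qquad Y\in X^0,\quad \mu\in i\mathbb R .
\end{equation}
Conversely, given such a $Y$, Eq.~(\ref{inter}) shows that $f=h=0$,
$g=Q\int_0^xY/Q$ is an internal mode.

Write $\mu=-i(2m+8m^3)$ with $m$ real, and put $\gamma=\sqrt{1+3m^2}\ge1$. The
roots of $s-s^3=\mu$ are $-2im$ and $im\pm\gamma$. The points $x=\pm\infty$ are
regular singular points of (\ref{ode}) in the variables $e^{\mp2x}$. At
$+\infty$, membership of $X^0$ forces $Y$ to be $e^{(im-\gamma)x}$ times a
convergent power series in $e^{-2x}$. At $-\infty$ it allows the exponents
$im+\gamma$ and $-2im$.

The second exponent cannot occur. The quantity
\[
|Y'|^2-2\Re(\bar YY'')+(1+\kappa Q^2)|Y|^2
\]
has derivative $2\Re(\bar YH_\kappa Y)=0$, and it vanishes at $+\infty$. A term
$c_0e^{-2imx}$ would give it the limit $(1+12m^2)|c_0|^2$ at $-\infty$. Hence
$c_0=0$.

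It follows that $Y=e^{imx}Q^\gamma P(T)$, with $P$ holomorphic near the closed
interval $[-1,1]$. Equation (\ref{ode}) reads
\[
(\p+3im)(\p^2-\gamma^2)(Q^\gamma P)=\kappa Q(\p+im)(Q^{\gamma+1}P).
\]
In the variable $T$ this is $\mathcal KP=0$, where
\begin{align*}
\mathcal K={}&\big[(1-T^2)\p_T-(\gamma+2)T+3im\big]\\
&\quad\times\big[(1-T^2)\p_T^2-2(\gamma+1)T\p_T-\gamma(\gamma+1)\big]\\
&-\kappa\big[(1-T^2)\p_T-(\gamma+1)T+im\big].
\end{align*}
The only finite singular points of $\mathcal K$ are $T=\pm1$, so $P$ is entire.
The point $T=\infty$ is regular singular, so $P$ has polynomial growth. Thus $P$
is a polynomial, of degree $d$ say.

The coefficient of $T^{d+1}$ in $\mathcal KT^d$ is
$(\gamma+d+1)[(\gamma+d)(\gamma+d+2)+\kappa]$. It must vanish, so
\begin{equation}\label{quant}
\kappa=-(\gamma+d)(\gamma+d+2),\qquad b=2-\tfrac12(\gamma+d+1)^2\le0 .
\end{equation}
With this value of $\kappa$, the operator $\mathcal K$ preserves the polynomials
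of degree at most $d$. Let $\Delta_d(m)$ be its determinant on that space. Every
nonzero element of its kernel gives a solution of (\ref{ode}). This proves (i),
with
\begin{equation}\label{Eset}
\cE=\Big\{2-\tfrac12\big(d+1+\sqrt{1+3m^2}\big)^2:\
d=0,1,\dots,\ m\in\mathbb R,\ \Delta_d(m)=0\Big\}.
\end{equation}

For fixed $d$ and $|m|\to\infty$, the matrix of $\mathcal K$ is
$-2im\gamma^2I+O(\gamma^2)$, which is invertible. The real-analytic function
$\Delta_d$ thus has finitely many real zeros. Since $b\le2-(d+2)^2/2$, the set
$\cE$ is finite in each bounded interval.

For $d=0$ we have $\Delta_0=-im\gamma(2\gamma+1)$, which gives only $b=0$. For
$d=1$,
\[
\mathcal K1=(\gamma+1)[im(3-2\gamma)-(2\gamma+3)T],\quad
\mathcal KT=(\gamma+1)[1-im(2\gamma+3)T],
\]
so that
\[
\Delta_1=-\tfrac13\gamma(\gamma+1)^2(2\gamma+1)(2\gamma+3)(\gamma-2).
\]
This gives only $b=-6$. For $d\ge2$, (\ref{quant}) gives $b\le-6$. Finally, if
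$m=0$ and $d=2j-2$, then $\mathcal K$ maps the $j$-dimensional space of even
polynomials into the $(j-1)$-dimensional space of odd ones. Hence
$2-2j^2\in\cE$.

\head{D. The case $\nu\neq0$}

Fix $b\notin\cE$, and let $Z$ be the set of $\tau\in(-\sqrt3,\sqrt3)$ for which
there is an internal mode. By (i), $0\notin Z$.

The space $\cN$ does not depend on $\tau$. Near any $\tau_0$, the operators
induced by $\cL$ on $X^0/\cN$ form a holomorphic family with fixed domain. Let
$\mu_j(\tau)$ be the finitely many eigenvalues, counted with multiplicity, that
are imaginary at $\tau_0$. Their symmetric polynomials are holomorphic in $\tau$
[23, Chap.~VII]. By Sec.~III\,A the other eigenvalues stay off the imaginary axis
for $\tau$ near $\tau_0$. The function
\[
\prod_{j,l}\big(\mu_j(\tau)+\overline{\mu_l(\tau)}\big)
\]
is therefore analytic in the real variable $\tau$. By Sec.~III\,B all
$\Re\mu_j\le0$, so this function vanishes exactly on $Z$.

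Thus $Z$ is closed, and it contains a neighbourhood of each of its accumulation
points. The set of accumulation points is both open and closed in
$(-\sqrt3,\sqrt3)$, and it does not contain $0$. Hence it is empty. Since
$k=\nu/\tau$, this proves (ii) and completes the proof of Theorem 1.

\head{IV. MULTISOLITON SOLUTIONS}

Fix positive amplitudes and a speed $\sigma$ with
\[
\nu^2/3<\sigma<k_1^2<\dots<k_N^2 .
\]
Positive constants $c,C$, and the constants implied by $\lesssim$, depend only on
these numbers and on $b,\nu,n$. The results of this section hold for every $b$.

Choose $\sigma'\in(\nu^2/3,\sigma)$, and then $\alpha>0$ with $16\alpha<k_1$ and
$16\alpha^2<\sigma'-\nu^2/3$. Put
\[
r(x)=\sech^2(2\alpha x),\qquad \phi(x)=\tfrac12(1+\tanh2\alpha x).
\]
Then $\phi'=\alpha r$, $\phi'''\le16\alpha^2\phi'$ and
$\phi\le\min(1,e^{4\alpha x})$. The form
$3|w_x|^2+2\nu w\cdot iw_x+(\sigma'-16\alpha^2)|w|^2$ is positive definite. For
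$\phi_\xi=\phi(x-\xi(t))$ with $\dot\xi\ge\sigma'$, Eq.~(\ref{mass}) therefore
gives
\begin{equation}\label{kato}
\frac{d}{dt}\int\phi_\xi|w|^2+c\int\phi_\xi'(|w|^2+|w_x|^2)
\le3\int\phi_\xi'|w|^4-2\int\phi_\xi\,w\cdot F .
\end{equation}

\head{A. Modulation and energy}

Suppose that $v$ is close in $H^1$ to a sum of widely separated solitons with
amplitudes $k_1,\dots,k_N$, ordered from left to right. We write
\begin{equation}\label{dec}
v=R+\e,\qquad R=\sum_jR_j,\qquad R_j=Q_{\eta_j}(x-y_j)p_j,\quad|p_j|=1,
\end{equation}
and determine the parameters by the conditions
\begin{equation}\label{orth}
\int Q_{\eta_j}(x-y_j)\,\e\,dx=0,\qquad\langle\e,\p_xR_j\rangle=0 .
\end{equation}
Let $\pi$ run over an orthonormal basis of the vectors with $\pi\cdot p_j=0$. The
pairing of the tangent vectors $\p_\eta R_j$, $\p_xR_j$, $Q_{\eta_j}\pi$ with the
test functions $R_j$, $\p_xR_j$, $Q_{\eta_j}\pi$ is diagonal and invertible, with
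$\langle\p_\eta R_j,R_j\rangle=1$. Pairings between different solitons are
exponentially small. The implicit function theorem gives unique nearby
parameters, which are $C^1$ in $t$. Their displacement and $\|\e\|_{H^1}$ are
bounded by a constant times the distance from $v$ to the given sum.

We use the notation
\[
D=\min_j(y_{j+1}-y_j),\qquad\Theta=\sum_j|\eta_j-k_j|,\qquad r_j=r(x-y_j),
\]
\[
\ell_j^2=\int r_j(|\e|^2+|\e_x|^2),\qquad \pi_j=\dot p_j-i\nu\eta_j^2p_j,
\]
\[
m_j=|\dot\eta_j|+|\dot y_j-\eta_j^2|+|\pi_j| .
\]
For $N=1$ all separations are taken to be infinite. The function $R_j$ and its
derivatives in $x$ and $\eta$ are $O(r_j^3)$. The remainder obeys
\begin{equation}\label{eps}
\e_t+\e_{xxx}-i\nu\e_{xx}+G(R+\e)-\sum_jG(R_j)+\sum_jS_j=0,
\end{equation}
\[
S_j=\dot\eta_j\p_\eta R_j-(\dot y_j-\eta_j^2)\p_xR_j+Q_{\eta_j}(x-y_j)\pi_j .
\]
Differentiating (\ref{orth}) and inverting the same pairing, we find
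\begin{equation}\label{mod}
m_j\lesssim\ell_j+e^{-cD},\qquad|\dot\eta_j|\lesssim\ell_j^2+e^{-cD}.
\end{equation}
For the second estimate, $\frac{d}{dt}\langle\e,R_j\rangle=0$ gives
\[
\dot\eta_j=\langle\e,S_j\rangle-\langle G(R_j+\e)-G(R_j),R_j\rangle
-\langle G(R_j),\e\rangle+O(e^{-cD}).
\]
The parts of the last two pairings that are linear in $\e$ cancel, because
$\langle G(w),w\rangle=0$ for every $w$.

Let $\xi_j=(y_{j-1}+y_j)/2$. Take cutoffs $1=\psi_1\ge\dots\ge\psi_N\ge0$ such
that, for $j\ge2$, $\psi_j$ differs from the indicator of $x>\xi_j$ by
$O(e^{-cD})$ when $|x-\xi_j|\ge D/4$. With $k_0=0$, define
\[
I_j=\int\psi_j|v|^2,\qquad
\cF=E+\sum_j(k_j^2-k_{j-1}^2)I_j-\tfrac43\sum_jk_j^3 .
\]

\begin{lemma}
If $\|\e\|_{H^1}$, $\Theta$ and $1/D$ are small, then
\begin{gather}
I_j=2\sum_{l\ge j}\eta_l+O(\|\e\|_{H^1}^2+e^{-cD}),\label{Ij}\\
c\|\e\|_{H^1}^2-C(\Theta^2+e^{-cD})\le\cF\le C(\|\e\|_{H^1}^2+\Theta^2+e^{-cD}).
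\label{coer}
\end{gather}
\end{lemma}

{\it Proof.} The soliton $R_j$ has mass $2\eta_j$ and energy $-2\eta_j^3/3$, and
$\p_x^2R_j+2|R_j|^2R_j=\eta_j^2R_j$. Since $\langle\e,R_j\rangle=0$, the terms
linear in $\e$ in $I_j$ and $E$ are $O(e^{-cD})$. This gives (\ref{Ij}). Also
$2k^2\eta-2\eta^3/3=4k^3/3+O(|\eta-k|^2)$. Hence, up to
$O(\Theta^2+\|\e\|_{H^1}^3+e^{-cD})$, the functional $\cF$ equals
\[
\int|\e_x|^2+\sum_j\int\Big[(k_j^2-k_{j-1}^2)\psi_j|\e|^2
-2|R_j|^2|\e|^2-4(R_j\cdot\e)^2\Big].
\]

Take a partition $\sum_{j=0}^N\chi_j^2=1$ with $|\chi_j'|\lesssim1/D$. For
$j\ge1$, let $\chi_j$ equal $1$ on $|x-y_j|\le D/8$ and vanish on
$|x-y_j|\ge D/4$. The quadratic form is the sum of its values on the $\chi_j\e$,
up to $O(D^{-2})\|\e\|_{L^2}^2$. It is coercive on $\chi_0\e$, where the
potentials are small. On $\chi_j\e$ it is a small perturbation of the rescaled
form of $L_+$ in the direction $p_j$, and of $L_-$ in the other $2n-1$
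directions. By Weinstein [24], $L_+$ is $H^1$-coercive on $\{Q,Q'\}^\perp$ and
$L_-$ is $H^1$-coercive on $\{Q\}^\perp$. By (\ref{orth}), $\chi_j\e$ satisfies
these orthogonality conditions up to $O(e^{-cD})\|\e\|_{L^2}$. Summing over $j$
proves (\ref{coer}). $\Box$

\head{B. Orbital stability}

\begin{theorem}
There are $c_1,\delta_0,C>0$ with the following property. Let $p_j^0$ be unit
vectors, let $y^0_{j+1}-y^0_j\ge L$, and suppose that
\[
\delta=\Big\|v(0)-\sum_jQ_{k_j}(\cdot-y_j^0)p_j^0\Big\|_{H^1}+e^{-c_1L}
\le\delta_0 .
\]
Then the decomposition {\rm(\ref{dec})} exists for all $t\ge0$, and
\[
\|\e(t)\|_{H^1}+\Theta(t)+\sum_jm_j(t)\le C\delta .
\]
\end{theorem}

{\it Proof.} As long as $\|\e\|_{H^1}+\Theta$ stays below a small fixed number,
(\ref{mod}) gives $\dot y_j\ge\sigma+c$ and $D\ge L-1+ct$. Choose $c_1$ so small
that all errors $e^{-cD}$, and their time integrals, are $O(\delta^2)$.

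Take $\psi_j=\phi_{\xi_j}$ for $j\ge2$, and apply (\ref{kato}) to $w=v$, $F=0$.
We have $|v|^4\le2|v|^2(|\e|^2+|R|^2)$. The first part is absorbed on the left,
and the second contributes $O(e^{-cD})$. Hence $I_j(t)\le I_j(0)+C\delta^2$.

Put $J=\sum_j|I_j(t)-I_j(0)|$. Since $E$ and $I_1$ are conserved and
$k_j^2>k_{j-1}^2$, we obtain $\cF(t)+cJ\le\cF(0)+C\delta^2$. Lemma 2 now gives
\[
\|\e\|_{H^1}^2+J\lesssim\delta^2+\Theta^2,\qquad
\Theta\lesssim\delta+\|\e\|_{H^1}^2+J .
\]
Thus $\Theta+\|\e\|_{H^1}\lesssim\delta$. For small $\delta_0$ this improves the
assumed bound, and the theorem follows by continuity. $\Box$

\head{C. $N$-soliton solutions}

\begin{theorem}
For any real $x_j$ and any unit vectors $p_j^0\in\mathbb C^n$, put
\[
R^*(t)=\sum_jQ_{k_j}(x-k_j^2t-x_j)e^{i\nu k_j^2t}p_j^0 .
\]
There are $\theta>0$ and a global $H^1$ solution of {\rm(\ref{nf})} such that
$\|v(t)-R^*(t)\|_{H^1}\le e^{-\theta t}$ for all large $t$.
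\end{theorem}

{\it Proof.} Let $v_s$ be the solution with $v_s(s)=R^*(s)$. Suppose that the
asserted bound holds for $v_s$ on $[t_1,s]$, where $t_1\ge t_0$ and $t_0$ is
large. On this interval $D\ge ct$ and
$\|\e\|_{H^1}+\Theta\lesssim e^{-\theta t}$. We fix $\theta$ so small that all
errors $e^{-cD}$ are $O(e^{-4\theta t})$.

For $j\geq2$ take $\psi_j=\Psi((x-\xi_j)/\sqrt t)$, where $\Psi$ is smooth and
nondecreasing, with $\Psi=0$ on $(-\infty,-1]$ and $\Psi=1$ on $[1,\infty)$. By
(\ref{mass}), $|\dot I_j|\lesssim t^{-1/2}e^{-2\theta t}$. At $t=s$ we have
$\e=0$ and $\Theta=0$. Integrating backwards and using Lemma 2, we get
\[
\Theta\lesssim e^{-2\theta t},\qquad
\|\e\|_{H^1}\lesssim t^{-1/4}e^{-\theta t}.
\]
By (\ref{mod}), the derivatives of $y_j-k_j^2t$ and of $e^{-i\nu k_j^2t}p_j$ are
$O(t^{-1/4}e^{-\theta t})$. Hence
$\|v_s-R^*\|_{H^1}\le Ct^{-1/4}e^{-\theta t}$. This improves the assumed bound if
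$t_0$ is large. The bound therefore holds on $[t_0,s]$, with $t_0$ independent of
$s$.

At a large fixed time $t_2$, all $v_s$ with $s\ge t_2$ lie within
$e^{-\theta t_2}$ of the single function $R^*(t_2)$. By (\ref{mass}), the mass
outside a smooth cutoff of radius $\varrho$ changes by $O((t_2-t_0)/\varrho)$
between $t_0$ and $t_2$. So the functions $v_s(t_0)$ have uniformly small $L^2$
tails as $s\to\infty$. They are bounded in $H^1$, so a subsequence converges in
$L^2$ to an element of $H^1$. By Sec.~II the corresponding solutions converge in
$L^2$ at every time. The bound passes to the limit by weak lower semicontinuity.
$\Box$

\head{V. ASYMPTOTIC STABILITY FOR CHNLS SYSTEM}

\begin{theorem}
In the setting of Theorem 2, suppose that none of the solitons with amplitudes
$k_1,\dots,k_N$ has an internal mode. If $\delta_0$ is small enough, then
\begin{equation}\label{main}
\int_0^\infty\sum_j\ell_j(t)^2\,dt\le C\delta^2,\qquad
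\lim_{t\to\infty}\Big\|v(t)-\sum_jR_j(t)\Big\|_{H^1(x>\sigma t)}=0 .
\end{equation}
Moreover, there are $k_j^+=k_j+O(\delta)$ such that
\[
\eta_j\to k_j^+,\qquad\dot y_j\to(k_j^+)^2,\qquad
\dot p_j-i\nu(k_j^+)^2p_j\to0 .
\]
\end{theorem}

The perturbation need not decay at any prescribed rate. The theorem applies in
particular to all small $H^1$ perturbations of the solutions of Theorem 3, since
these solutions satisfy the hypothesis of Theorem 2 at large times.

\head{A. Radiation at a distance from a soliton}

Write (\ref{eps}) as $\e_t+\e_{xxx}-i\nu\e_{xx}+G(\e)=-F$. The coefficient of
$v_x$ in $G(v)$ is the real symmetric matrix $a|v|^2I+2b\,v\otimes v$. Therefore
$F=\mathsf A\e_x+F_0$, where $\mathsf A$ is symmetric. By (\ref{mod}),
\begin{equation}\label{Fb}
\begin{gathered}
|\mathsf A|\lesssim\sum_lr_l^2,\qquad
|\mathsf A_x|\lesssim\sum_lr_l^2(1+|\e_x|),\\
|F_0|+|\p_xF_0|\lesssim\sum_lr_l^2\big(|\e|+|\e_x|+\ell_l+e^{-cD}\big).
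\end{gathered}
\end{equation}

Fix $t_1>2$, and let $A\ge1$ be a length to be chosen. Constants that depend on
$A$ are written $C_A$, and no constant depends on $t_1$. Define $\ell_j^\pm$ like
$\ell_j$, with the centre $y_j$ replaced by $y_j\pm A$. Let $K_j$ and $K_j^\pm$
be the $L^2(0,t_1)$ norms of $\ell_j$ and $\ell_j^\pm$, and put
$\delta_j=\delta+\sum_{l>j}K_l$.

Apply (\ref{kato}) to $w=\e$ with $\xi=y_j\pm A$. The quartic term is absorbed on
the left. Since $\phi_\xi r_l\lesssim\min(1,e^{4\alpha(y_l-\xi)})$,
Eq.~(\ref{Fb}) gives
\[
\int\phi_\xi|\e||F|\lesssim
\sum_l\min\big(1,e^{4\alpha(y_l-\xi)}\big)(\ell_l^2+e^{-cD}).
\]
For $l<j$ the minimum is at most $C_Ae^{-4\alpha D}$. Integrating in time, we
obtain
\begin{equation}\label{far}
K_j^+\le Ce^{-2\alpha A}K_j+C_A\delta_j,\qquad K_j^-\le CK_j+C_A\delta_j .
\end{equation}

\head{B. Decay near a soliton}

Fix $j$. Since $p_j^\dagger\pi_j$ is imaginary, the matrix
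\[
\Omega=\pi_jp_j^\dagger-p_j\pi_j^\dagger-(p_j^\dagger\pi_j)p_jp_j^\dagger
\]
is skew-Hermitian. It satisfies $\Omega p_j=\pi_j$ and $|\Omega|\lesssim\delta$.
Solve $\dot U=(i\nu\eta_j^2+\Omega)U$ with $U(0)$ unitary and $U(0)e_1=p_j(0)$.
Then $U(t)$ is unitary and $U(t)e_1=p_j(t)$.

Let $\chi$ equal $1$ on $[-A,A]$ and vanish outside $[-A-1,A+1]$, with derivatives
bounded independently of $A$. Put
\[
\tilde\e=U^{-1}\e(x+y_j,t),\qquad q=\chi\tilde\e .
\]
Let $\cL$, $\cN$ and $\Pi$ refer to the fixed amplitude $k_j$. Our $\alpha$ is
admissible for this amplitude. Define $\zeta(t)\in\cN$ by replacing the profiles
of amplitude $\eta_j$ in $-U^{-1}S_j(x+y_j)$ by those of amplitude $k_j$. On the
support of $\chi$, Eq.~(\ref{eps}) and Theorem 2 give
\[
|\tilde\e_t-\cL\tilde\e-\zeta|\lesssim
\delta(|\tilde\e|+|\tilde\e_x|+m_jr)+C_Ae^{-cD}(1+|\tilde\e_x|).
\]

The commutator $[\cL,\chi]$ has order two and is supported in $A\le|x|\le A+1$.
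Hence
\[
\|[\cL,\chi]\tilde\e\|_{X^{-1}}\lesssim
e^{\alpha A}\ell_j^++e^{-\alpha A}\ell_j^- .
\]
Also $\|(1-\chi)\zeta\|_{X^0}\lesssim e^{-\alpha A}m_j$, and (\ref{orth}) gives
$|\Pi q|\lesssim(\delta+e^{-\alpha A})\ell_j$. Altogether,
\begin{multline*}
\|q_t-\cL q-\zeta\|_{X^{-1}}+|\Pi q|\\
\lesssim\delta\|q\|_{X^1}+(\delta+e^{-\alpha A})\ell_j
+e^{\alpha A}\ell_j^++e^{-\alpha A}\ell_j^-+C_Ae^{-cD}.
\end{multline*}

Multiply $q$ and $\zeta$ by a piecewise linear function of $t$ that equals $1$ on
$[1,t_1-1]$ and vanishes outside $(0,t_1)$. The resulting errors are at most
$C_A\delta$ in $L^2_t$, because $\|q\|_{X^1}\le C_A\delta$. Take the Fourier
transform in $t$, and apply Lemma 1 and Plancherel's theorem. After absorbing the
term $\delta\|q\|_{X^1}$, we get
\begin{equation}\label{near}
\|q\|_{L^2(0,t_1;X^1)}\lesssim(\delta+e^{-\alpha A})K_j
+e^{\alpha A}K_j^++e^{-\alpha A}K_j^-+C_A\delta .
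\end{equation}

We have $r(x)\le4e^{2\alpha x}$ everywhere, and
$r(x)\le4e^{-4\alpha A}r(x\mp A)$ for $\pm x\ge A$. Thus
\[
K_j\lesssim\|q\|_{L^2(0,t_1;X^1)}+e^{-2\alpha A}(K_j^++K_j^-).
\]
Insert (\ref{near}) and (\ref{far}). The gain $e^{-2\alpha A}$ in (\ref{far})
outweighs the loss $e^{\alpha A}$ in (\ref{near}), and we find
\[
K_j\le C(\delta+e^{-\alpha A})K_j+C_A\delta_j .
\]
For $A$ large and $\delta_0$ small, this gives $K_j\lesssim\delta_j$. Induction
from $j=N$ down to $j=1$ yields $K_j\lesssim\delta$. Letting $t_1\to\infty$ proves
the first part of (\ref{main}). By (\ref{mod}), $\dot\eta_j$ is integrable, so
$\eta_j$ has a limit $k_j^+$.

\head{C. Convergence in the energy space}

For a curve with $\sigma'\le\dot\xi\le k_N^2+1$, put
\[
J_\xi=\int\phi_\xi\big(|\e|^2+|\e_x|^2-|\e|^4\big).
\]
We add (\ref{mass}) and (\ref{energy}) for $w=\e$. The quadratic fluxes are
positive definite, as in (\ref{kato}). They absorb the nonlinear fluxes, which
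are $O(\delta^2)(|\e|^2+|\e_x|^2+|\e_{xx}|^2)$. Because $\mathsf A$ is symmetric,
the only forcing term that contains $\e_{xx}$ can be rewritten as
\[
2\int\phi_\xi\,\e_x\cdot(\mathsf A\e_x)_x
=\int\e_x\cdot(\phi_\xi\mathsf A_x-\phi_\xi'\mathsf A)\e_x .
\]
By (\ref{Fb}), the forcing terms are then bounded by a constant times
$\sum_l(\ell_l^2+\int r_l|\e_x|^3)+e^{-cD}$. Sobolev's inequality gives
\[
\int r_l|\e_x|^3\le\|\e_x\|_{L^2}\|\sqrt{r_l}\,\e_x\|_{L^2}
\|\sqrt{r_l}\,\e_x\|_{L^\infty}
\lesssim\delta\Big(\ell_l^2+\int r_l|\e_{xx}|^2\Big).
\]
Consequently, in the time-integrated sense,
\begin{equation}\label{H1}
\begin{gathered}
\dot J_\xi+c\int\phi_\xi'|\e_{xx}|^2\le\Phi(t),\\
\Phi=C\sum_l\Big(\ell_l^2+\delta\int r_l|\e_{xx}|^2\Big)+Ce^{-cD}.
\end{gathered}
\end{equation}
Sum (\ref{H1}) over $\xi=y_1,\dots,y_N$, and absorb the terms that carry the
factor $\delta$. By the first part of (\ref{main}), $\sum_l\int r_l|\e_{xx}|^2$ is
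integrable over $(0,\infty)$. Hence so is $\Phi$, which does not depend on the
curve.

Now let $t>t_0$, and use the curve $\xi(t')=\sigma t-\sigma'(t-t')$ for
$t_0\le t'\le t$. Then
\[
\|\e(t)\|_{H^1(x>\sigma t)}^2\lesssim J_\xi(t)\le J_\xi(t_0)+\int_{t_0}^\infty\Phi .
\]
As $t\to\infty$ with $t_0$ fixed, $\xi(t_0)\to+\infty$, and so $J_\xi(t_0)\to0$.
Letting $t_0\to\infty$ proves the second part of (\ref{main}). Since
$y_j-\sigma t\to\infty$, it follows that $\ell_j\to0$. Then $m_j\to0$ by
(\ref{mod}), and Theorem 4 is proved.

\head{VI. CONCLUSION}

Soliton propagation in the CHNLS equations does not require integrability. Under
the open condition (\ref{coef}), fast solitons with distinct amplitudes and
arbitrary polarizations form $N$-soliton solutions, and their well-separated
trains are stable in $H^1$. Theorems 1 and 4 give asymptotic stability in the
following cases, for every $n$ and $N$.

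For the ratio $1:6:s$ we have $\nu=0$ and $b=3s/(3+s)$. All amplitudes are
covered whenever $s>-3$ and $b\notin\cE$, and in particular for every $s>-2$,
$s\ne0$. This family contains the system of [6] as the single value $s=3$. The
Hirota value $s=0$ has to be excluded. Its solitons have a free carrier frequency
[4], and a soliton with a slightly shifted carrier does not relax to the
unshifted family.

For arbitrary positive $\beta_1,\beta_2,\beta_3$ we have $b>0$. All fast solitons
outside a bounded discrete set of amplitudes are covered, and hence all
sufficiently short pulses. For $\beta_2=\beta_3$ we have $b=2$, and every
amplitude $k>|\nu|$ is covered. In this range the stability suggested in [13] is
therefore proved.

Our method does not treat solitons with $k^2\le\nu^2/3$, which radiation can
accompany, and it gives no information about the collisions themselves. We also
do not know whether the discrete set in Theorem 1(ii) is ever nonempty when $b>0$.

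\end{document}
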